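\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Sph}{{\mathbb{S}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{{\mathrm{vol}}}
\newcommand{\gap}{{\mathrm{gap}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{STRONGLY CONVEX HULLS IN THREE AND HIGHER DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polytope is $\eps$-strongly convex if it remains convex, with the same facets,
when each vertex moves by at most $\eps$.  Li and Milenkovic proved that every
planar convex hull has an $\eps$-strongly convex approximation with error
$O(\eps)$.  We determine the optimal error in every fixed dimension $d\geq3$.
It is $\Theta(\eps\log(1/\eps))$ for bodies of unit diameter.  The lower bound
holds even if the vertices may be placed anywhere, and it shows that $n$ input
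points can force error $\Omega(\eps\log n)$.  The upper bound is attained by a
randomized algorithm.  For $n$ points in three dimensions, its output has
$O(\min(1/\eps,\;n\log^4(1/\eps)))$ faces.
\end{abstract}

\section{Introduction}

Convex polytopes are basic objects in collision detection, solid modeling, and
optimization.  A polytope is stored as a list of vertex coordinates and a list
of facets.  The two lists can come to disagree.  The coordinates are rounded
when the polytope is rotated or written to a file, after which the facets need
not bound a convex set.  Even if they do, an approximate orientation test can
report that they do not.  Algorithms that rely on convexity then fail.

One remedy is to build a margin into the polytope.  The input is replaced by a
nearby \emph{$\eps$-strongly convex} polytope, whose facet list is correct for
every displacement of the vertices by at most $\eps$.  The price is the
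\emph{error}, $\delta$: the Hausdorff distance between the input and its
replacement.  The problem is to determine how large $\delta$ must be.  It was
solved in the plane over thirty years ago.  We solve it, up to constant factors,
in every higher dimension.

\subsection{Prior work}

Li and Milenkovic\cite{lm} prove that $n$ points in the plane have an
$\eps$-strongly convex hull with $\delta=O(\eps)$, independent of $n$, and
compute it in $O(n\log n)$ time.  Guibas, Salesin, and Stolfi\cite{gss} obtain
$\delta=4\eps$ and give algorithms that use inaccurate primitives.  Both select
the vertices from the input.  Chen, Deng, Wada, and Kawaguchi\cite{cdwk} allow
new vertices and construct a polygon that contains the input with
$\delta=(2+4\sqrt2)\eps$.  We know of no comparable result for $d\geq3$, where
new vertices are unavoidable: an accurate hull of the corners of a cube that is
spanned by input points is the cube itself, whose facets do not stay flat.

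In higher dimensions, Quickhull\cite{bdh} copes with rounding by merging facets,
so its output has thick facets.  Controlled perturbation\cite{hs} displaces the
input at random until the predicates have a safe margin.  For our problem, a
union bound over the $(d+1)$-tuples gives $\delta=O(n^{d+1}\eps)$.  Boissonnat,
Dyer, and Ghosh\cite{bdg} use the Lov\'asz local lemma to perturb well-spaced
points so that their Delaunay triangulation has a margin.  We use this technique
too.  It requires that each point interact with a bounded number of others,
which is false for general convex hulls.

The closest precursor of our upper bound concerns a different question, the
number of faces of an approximating polytope.  Arya, da Fonseca, and
Mount\cite{afm} arrange Macbeath regions in $O(\log(1/\eps))$ layers according
to volume, so that each relevant cap contains $O(1)$ points.  Their error is
$O(\eps\log(1/\eps))$, and their polytope has no convexity margin.  Our smoothing
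step is a continuous analog of their layers, built on the log-Laplace transform
as analyzed by Bubeck and Eldan.\cite{be}  For the face count, the logarithm was
later removed.\cite{aafm}  For strong convexity, we prove that it cannot be.

\subsection{Error Accumulation in Three Dimensions}

The obstacle is visible when the input is a horizontal disk.  Consider a tilted
plane that is tangent to the rim.  It is within $\eps$ of the rim along an arc,
which shortens as the plane steepens.  Shift the plane vertically until it
supports the output.  Do the same for four steeper planes that correspond to four
separate sub-arcs.  If all four need nearly as large a shift as the first plane,
they touch four different vertices, all of which are close to the first plane.
A small perturbation then makes these vertices coplanar.  Hence one of the four
shifts is smaller than the first by $\Omega(\eps)$.  The argument repeats in that
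sub-arc, and the losses add up over logarithmically many scales.  This recursion
resembles the lower bound for conflict-free coloring of intervals.\cite{elrs}

\subsection{Contribution and Organization}

We prove that the optimal error for bodies of unit diameter is
$\Theta(\eps\log(1/\eps))$ in each dimension $d\geq3$.  In particular, the planar
theorem does not extend to three dimensions.  Sec.~\ref{s-concepts} defines the
terms and states the theorems.  Sec.~\ref{s-alg} describes the \emph{hull
algorithm}, which smooths the input, samples the smooth surface, and perturbs
the samples.  Sec.~\ref{s-correct} proves that the output is strongly convex and
bounds its size.  Sec.~\ref{s-error} proves the matching error bounds.
Sec.~\ref{s-motion} applies the result to rounded computations, and
Sec.~\ref{s-conclude} lists what remains open.

\section{Concepts}\label{s-concepts}

This section defines strong convexity, gives an equivalent condition on caps,
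and states the results.  The dimension, $d\geq2$, is fixed, and implied constants
depend only on $d$.  The unit ball is $B$ and the unit sphere is $\Sph$.  A
\emph{body} is a compact convex subset of $\R^d$ with nonempty interior, and
polytopes are assumed to be bodies.  The support function of $K$ is
$h_K(u)=\max_{x\in K}u\cdot x$.

We regard the vertices of a polytope as labeled points that keep their labels
when they move.  A facet is identified with the set of labels of the points that
lie on it.  Strong convexity means that these sets cannot change.

\begin{definition}[strongly convex]
An {\em $\eps$-perturbation\/} of a polytope, $P$, moves each vertex by at most
$\eps$.  The polytope is {\em $\eps$-strongly convex\/} if, for every
$\eps$-perturbation, the convex hull of the moved vertices is a body with the
same facets as $P$.
\end{definition}

The facets change when too many vertices reach one supporting hyperplane.  The
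vertices that can reach it form a cap.

\begin{definition}[cap]
The {\em cap\/} of $P$ with direction $u\in\Sph$ and depth $s$ is
$\{x\in P: u\cdot x\geq h_P(u)-s\}$.
\end{definition}

\begin{lemma}\label{l-cap}
A polytope is $\eps$-strongly convex iff every cap of depth $2\eps$ contains at
most $d$ vertices.
\end{lemma}

The input to the hull algorithm is $\eps>0$ and a body, $K$, of diameter at most
$\Delta$, where $\Delta\geq2\eps$.  A flat input can be made into a body by
adding $d$ points within $\eps$ of it and taking the convex hull.

\begin{theorem}\label{t-correct}
The hull algorithm computes an $\eps$-strongly convex polytope, $P$.
\end{theorem}

The running time refers to a real-RAM with square roots, exponentials,
logarithms, and uniform random numbers.

\begin{theorem}\label{t-size}
The output has $O(m)$ faces, where $m=O((\Delta/\eps)^{(d-1)/2})$ is the number
of samples.  If $K$ is the convex hull of $n$ given points, then also
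\[
m=O\bigl(n^{\lfloor d/2\rfloor}\log^{(3d-1)/2}(\Delta/\eps)\bigr),
\]
and the expected running time is $O(n\log n+m(m+n^{\lfloor d/2\rfloor}))$.
\end{theorem}

The remaining results concern the error.  The hard inputs have a flat face with
a curved rim.  We use a parabolic rim because it simplifies the algebra.

\begin{theorem}\label{t-upper}
The output satisfies $K\subset P\subset K+\delta B$ with
$\delta=O(\eps\log(\Delta/\eps))$.
\end{theorem}

\begin{definition}[plate]
Let $d\geq3$ and let $x,y,z$ denote the first three coordinates.  An
{\em $n$-plate\/} is a compact convex subset of
$\{0\leq x\leq1,\ y\geq x^2,\ z\leq0\}$ that contains the points
$(j/n,j^2/n^2,0,\ldots,0)$ for $j=1,\ldots,n$.
\end{definition}

\begin{theorem}\label{t-lower}
Let $N=\min(n,\eps^{-1/4})\geq4$.  The Hausdorff distance between an $n$-plate
and an $\eps$-strongly convex polytope is at least
$\frac{\eps}{6}\left(\log_{6d}(N/4)-3\right)$.
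\end{theorem}

The convex hull of the $n$ points is itself an $n$-plate, so $n$ points force
error $\Omega(\eps\log n)$ when $\eps\leq n^{-4}$.  The two bounds combine into
the main result.

\begin{definition}[optimal error]
The {\em optimal error}, $\delta_d(\eps)$, is the infimum of the $\delta$ such
that every body in $\R^d$ of diameter at most $1$ is within Hausdorff distance
$\delta$ of an $\eps$-strongly convex polytope.
\end{definition}

\begin{theorem}\label{t-main}
For each $d\geq3$, $\delta_d(\eps)=\Theta(\eps\log(1/\eps))$ as $\eps\to0$.
\end{theorem}

\section{Hull Algorithm}\label{s-alg}

The algorithm has four steps.  The first two produce a point set with $O(1)$
points in each shallow cap.  The third reduces this number to $d$, and the fourth
finds the facets.  Define the constants
\[
k=641^d,\qquad \eta=\frac{1}{600\,d\,(d+1)^3k^d}.
\]
We choose the unit of length so that $\eps=\eta$.  In this unit, let $R$ be the
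larger of $2$ and the diameter of $K$, and let $L=1+d\ln R$.  Then
$R\leq\Delta/\eps$ and $L=O(\log(\Delta/\eps))$.

\paragraph{Step 1}

Suppose first that $K$ is a large cube.  We want to replace each facet by a low
dome whose height drops by a constant each time the distance to a side of the
facet is halved.  The following formulas produce such a surface for any $K$.
For $u\in\R^d$, let
\[
f(u)=\ln\left(\frac1{\vol(K)}\int_Ke^{u\cdot x}\,dx\right).
\]
The gradient and the Hessian of $f$ at $u$ are the mean and the covariance of the
probability density on $K$ that is proportional to $e^{u\cdot x}$.  Hence $f$ is
convex and $\nabla f(u)\in K$.  For $v\in\Sph$, define
\[
H(v)=f(v)+2L,\qquad \rho(v)=H(v)-v\cdot\nabla f(v),\qquad
X(v)=\nabla f(v)+\rho(v)v.
\]
We will see that $X(v)$ is the extreme point in direction $v$ of a body with
support function $H$.

\paragraph{Step 2}

On the cube, $X(v)$ moves rapidly when $v$ is near a facet normal and slowly when
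$v$ is near a diagonal.  The directions must be sampled accordingly.  Define
\[
F(u)=f(u)+\tfrac12L|u|^2,\qquad \|a\|_v=\bigl(a^{T}\nabla^2F(v)\,a\bigr)^{1/2}.
\]
The \emph{candidates} of $v\in\Sph$ are obtained as follows.  Tile $\R^d$ with
parallelepipeds that are cubes of diameter $1/100$ in the Euclidean norm
$\|\cdot\|_v$.  There are $O(1)$ tiles that meet the ellipsoid
$\{u:\|u-v\|_v\leq1/10\}$.  From each of these that meets $\Sph$, select one
point of $\Sph$.  The set of \emph{samples}, $V$, is grown from one direction.

\begin{flushleft}
1. Set $V=\{v_0\}$ for an arbitrary $v_0\in\Sph$.\\
2. While some $v\in V$ is unvisited:\\
\hspace{2.25em}a. Mark $v$ as visited.\\
\hspace{2.25em}b. For each candidate, $c$, of $v$:\\
\hspace{4.5em}If $\|c-w\|_w>1/40$ for every $w\in V$, add $c$ to $V$.
\end{flushleft}

\paragraph{Step 3}

The points $X(v)$ can still be degenerate.  On a three-dimensional cube, for
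example, four of them can form a square around the top of a dome.  We remove
degeneracies by random displacement.  Samples $v$ and $w$ are \emph{neighbors}
if $\|v-w\|_v\leq8/9$ and $\|v-w\|_w\leq8/9$.  A \emph{group} is a set of $d+1$
samples that are pairwise neighbors.  Each sample, $v$, is assigned a point,
$Y(v)$.  A group is \emph{flat} if its points lie in a closed slab of width
$2\eta$.

\begin{flushleft}
1. Draw each $Y(v)$ uniformly and independently from $X(v)+\frac1{200}B$.\\
2. While some group is flat, draw its $d+1$ points again.
\end{flushleft}

\paragraph{Step 4}

Return the convex hull, $P$, of the points $Y(v)$.  Find its facets by testing,
for each set of $d$ pairwise neighbors, whether their points span a supporting
hyperplane.

\section{Correctness}\label{s-correct}

We first prove the cap condition.  We then relate the caps of the smoothed body
to the norms of step~2 (Lems.~\ref{l-f}--\ref{l-sc}), analyze the samples
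(Lems.~\ref{l-count}--\ref{l-local}), and analyze the displacement
(Lem.~\ref{l-slab}).  Thms.~\ref{t-correct} and~\ref{t-size} follow.

\begin{proof}[Proof of Lem.~\ref{l-cap}]
Let $P$ be $\eps$-strongly convex.  A generic perturbation has exactly $d$ points
on each facet, so the same holds for every $\eps$-perturbation.  Suppose a cap of
depth $2\eps$ contains $d+1$ or more vertices.  Project them onto the hyperplane
at depth $\eps$ and leave the other vertices in place.  This $\eps$-perturbation
has more than $d$ points on a supporting hyperplane.  Its hull either is flat or
has a facet with more than $d$ points, which is a contradiction.

Conversely, assume the cap condition.  Given an $\eps$-perturbation, move the
vertices linearly to their new positions, and let $P_t$ be their hull at time
$t\in[0,1]$.  If a point lies on the supporting hyperplane of $P_t$ with outer
normal $u\in\Sph$, its original position, $p$, satisfies
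$u\cdot p\geq h_{P_t}(u)-\eps\geq h_P(u)-2\eps$.  Thus each supporting hyperplane
contains at most $d$ labeled points.  Since there are at least $d+1$ points,
$P_t$ is a body, and each facet consists of exactly $d$ affinely independent
points.  Fix a set, $I$, of $d$ labels.  The set of times at which $I$ is a facet
is open, because the other points are strictly on one side of its hyperplane.
It is also closed: at a limit time, $I$ lies on a supporting hyperplane, hence in
a facet, which has only $d$ labels and so equals $I$.  Therefore $I$ is a facet
at all times or at none.
\end{proof}

\begin{lemma}\label{l-f}
For $v\in\Sph$: (a) $h_K(v)-L\leq f(v)\leq h_K(v)$; (b) $L\leq\rho(v)\leq2L$;
(c) $h_K(v)-v\cdot\nabla f(v)\leq d$.
\end{lemma}
\begin{proof}
Choose $p\in K$ with $v\cdot p=h_K(v)$.

(a) The upper bound is immediate.  The set $p+(K-p)/R$ is contained in $K$, has
volume $R^{-d}\vol(K)$, and has diameter at most $1$.  On this set,
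$v\cdot x\geq h_K(v)-1$, so $f(v)\geq h_K(v)-1-d\ln R$.

(b) Convexity gives $0=f(0)\geq f(v)-v\cdot\nabla f(v)$, so $\rho(v)\leq2L$.
Since $\nabla f(v)\in K$, we have $v\cdot\nabla f(v)\leq h_K(v)\leq f(v)+L$, so
$\rho(v)\geq L$.

(c) For $t>0$, a change of variables gives
\[
t^de^{f(tv)-th_K(v)}=\frac1{\vol(K)}\int_{t(K-p)}e^{v\cdot x}\,dx.
\]
The domain grows with $t$ because $K-p$ is convex and contains the origin.  The
logarithmic derivative at $t=1$ is therefore nonnegative, and it equals
$d+v\cdot\nabla f(v)-h_K(v)$.
\end{proof}

\begin{definition}[$\gap$ and $D$]
For $u,v\in\Sph$, let $\gap(u,v)=H(u)-u\cdot X(v)$ and
$D(u,v)=F(u)-F(v)-(u-v)\cdot\nabla F(v)$.
\end{definition}

\begin{lemma}\label{l-gap}
For $u,v\in\Sph$, $0\leq D(u,v)\leq\gap(u,v)\leq2D(u,v)$.
\end{lemma}
\begin{proof}
Let $E=f(u)-f(v)-(u-v)\cdot\nabla f(v)\geq0$.  Since
$u\cdot v=1-\frac12|u-v|^2$,
\[
u\cdot X(v)=H(v)+(u-v)\cdot\nabla f(v)-\tfrac12\rho(v)|u-v|^2.
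\]
Hence $\gap(u,v)=E+\frac12\rho(v)|u-v|^2$, whereas $D(u,v)=E+\frac12L|u-v|^2$.
Apply Lem.~\ref{l-f}b.
\end{proof}

\begin{lemma}\label{l-sc}
Let $u,v\in\Sph$ and $t=\|u-v\|_v$.  (a) $D(u,v)\geq t-\ln(1+t)$.  (b) If
$t\leq1/2$, then $D(u,v)\leq t^2$.  (c) If $t<1$, then
$(1-t)\|a\|_v\leq\|a\|_u\leq\|a\|_v/(1-t)$ for all $a\in\R^d$.
\end{lemma}
\begin{proof}
Bubeck and Eldan\cite[Sec.~4, Lem.~2]{be} prove that, for every body, $f$ is
self-concordant on $\R^d$:
$|\nabla^3f(u)[a,a,a]|\leq2(\nabla^2f(u)[a,a])^{3/2}$ for all $u$ and $a$.
Adding a convex quadratic preserves the left side and increases the right side,
so $F$ is self-concordant.  Every self-concordant function with positive definite
Hessian satisfies (a), (c), and $D(u,v)\leq-t-\ln(1-t)$ for
$t<1$.\cite[Thms.~4.1.6--4.1.8]{nesterov}  The last bound is at most $t^2$ for
$t\leq1/2$.
\end{proof}

\begin{lemma}\label{l-count}
Step~2 terminates with $m=O(R^{(d-1)/2})$ samples.  If $K$ is a union of $T$
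simplices, then also $m=O(TL^{(3d-1)/2})$.
\end{lemma}
\begin{proof}
If $v$ enters $V$ after $w$, then $\|v-w\|_w>1/40$.  By Lem.~\ref{l-sc}a, any two
samples satisfy
\begin{equation}\label{e-sep}
D(v,w)+D(w,v)\geq\gamma,\qquad\mbox{where }\gamma=\tfrac1{40}-\ln\tfrac{41}{40}>0.
\end{equation}
We bound the size of any set with this property.

The first bound uses the packing argument of Bronshteyn and Ivanov.\cite{bi}  Let
$Z(v)=X(v)+Rv$ and $Q=\{x:u\cdot x\leq H(u)+R\mbox{ for all }u\in\Sph\}$.  Since
$\gap(u,v)\geq0$ and $\gap(v,v)=0$, $Z(v)$ is a boundary point of $Q$ with outer
normal $v$.  The diameter of $Q$ is $O(R)$ because $Q\subset K+(2L+R)B$.  For two
samples, Lem.~\ref{l-gap} gives
\[
(v-w)\cdot(X(v)-X(w))=\gap(v,w)+\gap(w,v)\geq\gamma,
\]
so $|Z(v)-Z(w)|^2\geq2R\gamma$.  The outer half-balls of radius
$s=\sqrt{R\gamma/2}$ about the $Z(v)$ have disjoint interiors, which lie in
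$(Q+sB)\setminus Q$.  This shell has volume $O(sR^{d-1})$ by Steiner's formula,
so $m=O((R/s)^{d-1})=O(R^{(d-1)/2})$.

For the second bound, let $\lambda=\gamma/(4d+4)$.  Partition $\Sph$ into
$O(L^{(d-1)/2})$ cells of diameter at most $\sqrt{\lambda/L}$.  For a sample,
$v$, choose a simplex, $p_0\cdots p_d$, that contains $\nabla f(v)$, and let
$a_0,\ldots,a_d$ be the barycentric coordinates of this point.  The \emph{type}
of $v$ consists of its cell, its simplex, and the integers
$\lfloor\log_{1+\lambda}(1+Ra_i)\rfloor$.  Each integer has $O(L)$ possible
values, and the one for the largest $a_i$ has $O(1)$ values, so there are
$O(TL^{(3d-1)/2})$ types.

Suppose another sample, $w$, with coordinates $b_i$, has the same type.  Then
$|a_i-b_i|\leq\lambda(a_i+1/R)$.  Since $0\leq h_K(v)-v\cdot p_i\leq R$,
Lem.~\ref{l-f}c gives
\begin{align*}
v\cdot(\nabla f(v)-\nabla f(w))&=\sum_i(b_i-a_i)(h_K(v)-v\cdot p_i)\\
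&\leq\lambda\bigl(h_K(v)-v\cdot\nabla f(v)\bigr)+\lambda(d+1)\leq\lambda(2d+1).
\end{align*}
The same holds with $v$ and $w$ exchanged.  Hence
\[
D(v,w)+D(w,v)=(v-w)\cdot(\nabla f(v)-\nabla f(w))+L|v-w|^2\leq\lambda(4d+3)<\gamma,
\]
which contradicts (\ref{e-sep}).
\end{proof}

\begin{lemma}\label{l-cover}
For every $u\in\Sph$, some sample, $w$, satisfies $\|u-w\|_w\leq1/20$.
\end{lemma}
\begin{proof}
The set, $U$, of directions with this property is nonempty and closed.  Since
$\Sph$ is connected, it suffices to prove that $U$ is open in $\Sph$.  We do so by
showing that $U$ contains every $u\in\Sph$ with $\|u-v\|_v\leq1/10$ for some
sample, $v$.  The tile of $u$ contains a candidate, $c$, of $v$, so
$\|u-c\|_v\leq1/100$ and $\|c-v\|_v\leq11/100$.  By Lem.~\ref{l-sc}c,
$\|u-c\|_c\leq1/89$.  After $c$ is processed, some sample, $w$, satisfies
$\|c-w\|_w\leq1/40$; possibly $w=c$.  By Lem.~\ref{l-sc}c again,
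$\|u-c\|_w\leq\frac{40}{39}\cdot\frac1{89}<\frac1{40}$.  Thus
$\|u-w\|_w\leq1/20$.
\end{proof}

\begin{lemma}\label{l-degree}
A sample has at most $k$ neighbors, counting itself.
\end{lemma}
\begin{proof}
If $w$ is a neighbor of $v$, then $\|a\|_w\leq9\|a\|_v$ for all $a$ by
Lem.~\ref{l-sc}c.  Two neighbors of $v$ are more than $1/40$ apart in the norm of
the one that entered $V$ first, hence more than $1/360$ apart in $\|\cdot\|_v$.
In this norm, the balls of radius $1/720$ about the neighbors are disjoint and
lie in a ball of radius $8/9+1/720=641/720$.  Compare volumes.
\end{proof}

\begin{lemma}\label{l-local}
Let $P$ be the convex hull of any points $Y(v)\in X(v)+\frac1{200}B$, $v\in V$.
(a) $|h_P(u)-H(u)|\leq1/100$ for all $u\in\Sph$.  (b) If $Y(v)$ and $Y(w)$ lie in
one cap of depth $2\eta$, then $v$ and $w$ are neighbors.
\end{lemma}
\begin{proof}
(a) Since $\gap\geq0$, $h_P(u)\leq H(u)+1/200$.  The sample, $w$, of
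Lem.~\ref{l-cover} has $\gap(u,w)\leq2/20^2=1/200$ by Lems.~\ref{l-gap}
and~\ref{l-sc}b, so $u\cdot Y(w)\geq H(u)-1/100$.

(b) Let $u$ be the direction of the cap.  By (a) and $2\eta\leq1/200$,
\[
D(u,v)\leq\gap(u,v)\leq\tfrac1{100}+2\eta+\tfrac1{200}\leq\tfrac1{50}.
\]
The function $t-\ln(1+t)$ is increasing for $t\geq0$ and exceeds $1/40$ at
$t=1/4$, so $\|u-v\|_v<1/4$ by Lem.~\ref{l-sc}a.  By Lem.~\ref{l-sc}c, the norms
at $u$ and $v$ agree within a factor of $4/3$, so $\|u-v\|_u<1/3$.  The same
holds for $w$.  Hence $\|v-w\|_u<2/3$, and both $\|v-w\|_v$ and $\|v-w\|_w$ are
less than $8/9$.
\end{proof}

The next lemma is a standard argument from the smoothed analysis of condition
numbers.\cite{sst}

\begin{lemma}\label{l-slab}
Let $q_0,\ldots,q_d$ be drawn uniformly and independently from $d+1$ balls of
radius $\sigma$.  The probability that they lie in a slab of width $2\eta$ is at
most $d(d+1)^2\eta/\sigma$.
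\end{lemma}
\begin{proof}
Suppose they lie in such a slab.  Their projections, $q'_i$, onto its middle
hyperplane are affinely dependent.  Divide a dependence by its coefficient of
largest magnitude to obtain $q'_j=\sum_{i\neq j}\mu_iq'_i$ with $|\mu_i|\leq1$
and $\sum_{i\neq j}\mu_i=1$.  Then
$|q_j-\sum_{i\neq j}\mu_iq_i|\leq(d+1)\eta$, so $q_j$ is within $(d+1)\eta$ of
the affine hull of the other points.

For fixed $j$ and fixed other points, this confines $q_j$ to a slab of width
$2(d+1)\eta$.  Let $A$ be the $(d-1)$-volume of a central section of its ball.
The slab meets the ball in volume at most $2(d+1)\eta A$.  The ball contains a
double cone of volume $2\sigma A/d$.  The probability is thus at most
$d(d+1)\eta/\sigma$.  Sum over $j$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t-correct}]
Step~2 terminates by Lem.~\ref{l-count}.  For step~3, we use the symmetric case
of the theorem of Moser and Tardos.\cite{mt}  Suppose that each of $M$ events is
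determined by some of a finite set of independent variables, has probability at
most $p$, and shares variables with at most $b$ events, counting itself.  If
$epb\leq1$, then repeatedly redrawing the variables of an event that occurs
eliminates all the events after $O(M)$ redraws in expectation.

Our events are that a group is flat.  By Lem.~\ref{l-slab}, we can take
$p=200\,d(d+1)^2\eta$.  By Lem.~\ref{l-degree}, a sample belongs to at most $k^d$
groups, so $M=O(m)$ and we can take $b=(d+1)k^d$.  The definition of $\eta$ gives
$epb=e/3<1$.  Thus step~3 ends, with no flat group, after $O(m)$ expected
redraws.

By Lems.~\ref{l-local}a and~\ref{l-f}a, $h_P\geq h_K+L-1/100>h_K$ on $\Sph$, so
$P$ contains $K$ and is a body.  If a cap of depth $2\eta$ contained $d+1$
vertices, their samples would form a group by Lem.~\ref{l-local}b, and this group
would be flat.  Hence $P$ is $\eta$-strongly convex by Lem.~\ref{l-cap}.  The
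samples of the $d$ vertices of a facet are pairwise neighbors by
Lem.~\ref{l-local}b, so step~4 finds every facet.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t-size}]
There are $O(m)$ sets of $d$ pairwise neighbors, hence $O(m)$ facets.  Each facet
is a simplex, so there are $O(m)$ faces.  The convex hull of $n$ points has a
triangulation with $T=O(n^{\lfloor d/2\rfloor})$ simplices, which is obtained in
$O(n\log n+n^{\lfloor d/2\rfloor})$ time by computing a triangulated
boundary\cite{chazelle} and coning from a vertex.  Both bounds on $m$ now follow
from Lem.~\ref{l-count}.

By the Hermite--Genocchi formula, the integral of $e^{u\cdot x}$ over a simplex,
$p_0\cdots p_d$, is $d!$ times its volume times the divided difference of $\exp$
at $u\cdot p_0,\ldots,u\cdot p_d$.  Its derivatives in $u$ are linear
combinations of divided differences with repeated nodes.  Thus $f$, $\nabla f$,
and $\nabla^2f$ cost $O(T)$ per sample.  A tile meets $\Sph$ iff its nearest and
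farthest points from the origin have norms at most $1$ and at least $1$.  A
candidate is then found on the segment between them in constant time.  Testing
the $O(m)$ candidates, listing the neighbors, and testing the $O(m)$ possible
facets take $O(m^2)$ time.  A flatness test computes the width of $d+1$ points in
constant time, so step~3 takes $O(m^2)$ expected time even if every group is
retested after each redraw.
\end{proof}

\section{Error Analysis}\label{s-error}

The upper bound follows from the estimates above.  For the lower bound, we show
that one change of scale lowers a supporting hyperplane by $\eps/2$
(Lem.~\ref{l-descent}), and then iterate.

\begin{proof}[Proof of Thm.~\ref{t-upper}]
By Lems.~\ref{l-f}a and~\ref{l-local}a, $h_K\leq h_P\leq h_K+2L+1$ on $\Sph$.
The unit of length is $\eps/\eta$, so
$\delta=(2L+1)\eps/\eta=O(\eps\log(\Delta/\eps))$.
\end{proof}

We now return to the original unit of length and assume $d\geq3$.  The function
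$g_{c,r}$ below measures height above a tilted hyperplane.  This hyperplane is
tangent to the parabola $y=x^2$, $z=0$ at $x=c$ and is within $\eps/2$ of it for
$|x-c|\leq r$.

\begin{definition}[$g_{c,r}$ and $W(c,r)$]
Let $\alpha=\eps/2$.  For $c\in\R$ and $r>0$, define the affine function
\[
g_{c,r}=z-\alpha\,\frac{y-2cx+c^2}{r^2}=z-\alpha\,\frac{(y-x^2)+(x-c)^2}{r^2}.
\]
For a polytope, $P$, let $W(c,r)$ be the maximum of $g_{c,r}$ on $P$.
\end{definition}

\begin{lemma}\label{l-descent}
Let $r'=r/(6d)$.  Let $P$ be $\eps$-strongly convex, with $y-x^2\geq-r'^2$ on
$P$.  For every $c$, there is a $c'\in[c,c+r]$ with $W(c',r')\leq W(c,r)-\alpha$.
\end{lemma}
\begin{proof}
Let $c_j=c+6jr'$ for $j=0,\ldots,d$.  These numbers lie in $[c,c+r]$.  Suppose
that $W(c_j,r')>W(c,r)-\alpha$ for every $j$.  Let $p_j=(x,y,z,\ldots)$ be a
vertex that maximizes $g_{c_j,r'}$, and let $s=|x-c_j|/r'$.  Then
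$|x-c|/r\leq1+s/2$, so $(x-c)^2/r^2\leq2+s^2/2$.  Hence
\begin{align}
\frac{g_{c,r}(p_j)-W(c_j,r')}{\alpha}
&=(y-x^2)\left(\frac1{r'^2}-\frac1{r^2}\right)+s^2-\frac{(x-c)^2}{r^2}\notag\\
&\geq-1+s^2-\left(2+\frac{s^2}2\right)=\frac{s^2}{2}-3.\label{e-descent}
\end{align}
The left side is less than $1$ because $g_{c,r}(p_j)\leq W(c,r)$.  Thus $s<3$,
which places the $x$-coordinate of $p_j$ in $(c_j-3r',c_j+3r')$.  These intervals
are disjoint, so $p_0,\ldots,p_d$ are distinct.  Inequality (\ref{e-descent})
also gives
\[
g_{c,r}(p_j)\geq W(c_j,r')-3\alpha>W(c,r)-4\alpha=W(c,r)-2\eps.
\]
Since $|\nabla g_{c,r}|\geq1$, all $d+1$ vertices lie in one cap of depth
$2\eps$, which contradicts Lem.~\ref{l-cap}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t-lower}]
Let $\delta$ be the Hausdorff distance between the plate and the polytope, $P$,
and let $t=\lfloor\log_{6d}(N/4)\rfloor\geq0$.  It suffices to prove
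$\delta\geq(t-2)\eps/6$.  If $\delta>\sqrt\eps$, then
$\delta>N^2\eps\geq t\eps$.  We therefore assume $\delta\leq\sqrt\eps$, which is
less than $1$ because $N\geq4$.

Let $r_i=(6d)^{-i}/2$.  For $0\leq i\leq t$, we have $r_i\geq2/N$, so
\[
r_i\geq1/n\qquad\mbox{and}\qquad r_i^2\geq4\sqrt\eps\geq4\delta.
\]
Every point of $P$ is within $\delta$ of a point with $0\leq x\leq1$,
$y\geq x^2$, and $z\leq0$.  It therefore satisfies $z\leq\delta$ and
$y-x^2\geq-\delta-2\delta-\delta^2\geq-4\delta\geq-r_i^2$.  In particular,
$W(0,r_0)\leq\delta+\alpha$.

Apply Lem.~\ref{l-descent} $t$ times, starting from $(0,r_0)$.  We obtain a $c$
with $0\leq c\leq\sum_ir_i\leq1$ and
\[
W(c,r_t)\leq\delta+\alpha-t\alpha.
\]
One of the $n$ points that define the plate has $|x-c|\leq1/n\leq r_t$, so
$g_{c,r_t}\geq-\alpha$ there.  Some point of $P$ is within $\delta$ of it, and
$|\nabla g_{c,r_t}|\leq1+\sqrt5\,\alpha/r_t^2\leq2$.  Thus
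$W(c,r_t)\geq-\alpha-2\delta$.  The two bounds on $W(c,r_t)$ give
$3\delta\geq(t-2)\alpha$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t-main}]
The upper bound is Thms.~\ref{t-correct} and~\ref{t-upper} with $\Delta=1$.  For
the lower bound, take $n\geq1/\eps$ and form the product of $[-1,0]^{d-2}$ with
the convex hull of the points $(j/n,j^2/n^2)$ in the $xy$ plane.  This body is an
$n$-plate of diameter at most $\sqrt d$.  Apply Thm.~\ref{t-lower} with
$\sqrt d\,\eps$ in place of $\eps$, and scale by $1/\sqrt d$.
\end{proof}

\section{Rounding and Rigid Motions}\label{s-motion}

The margin can be spent over a sequence of operations.  Suppose that $\ell$ rigid
motions are applied to $P$ and that each result is rounded with error at most
$\mu$ per vertex.  Rigid motions preserve distances, so the final vertices are an
$\ell\mu$-perturbation of a congruent copy of $P$.  With $\eps=\ell\mu$, the
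original facet list is correct throughout, and no hull is recomputed.

The margin also protects predicates.  In the proof of Lem.~\ref{l-cap}, the
vertices of a facet remain affinely independent and no other vertex reaches
their hyperplane.  The orientation of a facet with respect to another vertex is
therefore the same for all $\eps$-perturbations.  An approximate test whose
answer is exact for some $\eps$-perturbation of its arguments decides all these
orientations correctly.

\section{Conclusions}\label{s-conclude}

A convexity margin of $\eps$ costs $O(\eps)$ error in the plane and
$\Theta(\eps\log(1/\eps))$ error in every higher dimension.  With $b$-bit
fixed-point coordinates, the worst-case cost is $\Theta(b)$ units in the last
place.

Two questions remain.  Our bounds are tight in terms of $\Delta/\eps$, and they
give $\Theta(\eps\log n)$ for $n$ points when $\Delta/\eps=n^{\Theta(1)}$.  We do
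not know whether $O(\eps\log n)$ holds for arbitrarily large $\Delta/\eps$.
Also, our constants are large and the running time is at least quadratic in the
number of samples.  A practical near-linear algorithm in three dimensions would
be useful.

\end{document}
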